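\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fI}{\mathfrak i}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hilb}{Hilb}

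\title{Matrix Ansatz, free resolutions and Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corteel, Josuat-Verg\`es, Prellberg and Rubey wrote the partition function of the one-parameter PASEP as an alternating sum divided by $(1-q)^n$. We show that their sum is, term by term, the Euler characteristic of a free resolution on which the symmetric group acts. We also treat the PASEP with all five rates and a fugacity. Its normalised partition function is the Hilbert series of the associated graded ring of an explicit ideal, and we determine all the equivariant Betti numbers of this ring. We obtain one formula for each conjugacy class of the symmetric group; the partition function corresponds to the identity. As applications, the truncations of the original sum are alternately upper and lower bounds, coefficient by coefficient, and the formula extends from permutations to Smirnov words of any content.
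\end{abstract}

\section{Introduction}

The Partially Asymmetric Exclusion Process (PASEP) describes particles on a row of $n$ sites. They hop to the right at rate $1$ and to the left at rate $q$. They enter and leave at the left end at rates $\alpha$ and $\gamma$, and they leave and enter at the right end at rates $\beta$ and $\delta$. The Matrix Ansatz \cite{DEHP,USW} computes the stationary distribution from the relations
\begin{equation}\label{ansatz}
DE-qED=D+E,\qquad \bra W(\alpha E-\gamma D)=\bra W,\qquad (\beta D-\delta E)\ket V=\ket V,
\end{equation}
with $\langle W|V\rangle=1$. The partition function is $Z_n=\bra W(yD+E)^n\ket V$.

When $\alpha=\beta=1$ and $\gamma=\delta=0$, the polynomial $yZ_{n-1}$ counts permutations of size $n$ by weak exceedances and crossings. For these rates, Corteel, Josuat-Verg\`es, Prellberg and Rubey \cite[Theorem~1]{CJPR} proved that
\begin{equation}\label{cjpr}
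yZ_{n-1}=\frac1{(1-q)^n}\sum_{k=0}^n(-1)^kB_k\sum_{i=0}^ky^iq^{i(k+1-i)},
\end{equation}
where $B_k=\sum_{j=0}^{n-k}y^j\big(\binom nj\binom n{j+k}-\binom n{j-1}\binom n{j+k+1}\big)$. The right-hand side has the form of a Hilbert series computed from a free resolution over a polynomial ring in $n$ variables. We prove that such a resolution exists, and that there is one for general rates as well.

We parametrise the rates by indeterminates $a,b,c,d$:
\[
\alpha=\frac{1-q}{(1-a)(1+c)},\qquad \gamma=ac\,\alpha,\qquad \beta=\frac{1-q}{(1-b)(1+d)},\qquad \delta=bd\,\beta .
\]
Write $(u)_p=\prod_{0\le i<p}(1-uq^i)$ and $(u,v)_p=(u)_p(v)_p$, and define
\begin{gather*}
g_{k,p}=\sum_{i+j+2s=k-p}(-1)^{i+j+s}a^ib^jy^{j+s}q^{\binom{s+1}2}\qbin{k-s}{p,i,j,s},\\
\tilde Q_p=\sum_{i+j=p}\qbin pi c^i(-ad)_i\,(yd)^j(-bc)_j,\qquad
\Gamma_k=\sum_{p=0}^k g_{k,p}\frac{(ab)_p}{(abcd)_p}\tilde Q_p .
\end{gather*}
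Let $\Gamma_{k,\ell}$ be the part of the power series $\Gamma_k$ whose monomials satisfy
\begin{equation}\label{pure}
k+\deg_a+\deg_b-\deg_c-\deg_d=2\ell .
\end{equation}
Expanding $(ab)_p$ shows that $\Gamma_k=\sum_{\ell=0}^k\Gamma_{k,\ell}$ and that $(-1)^\ell\Gamma_{k,\ell}$ has nonnegative coefficients.

Let $S=\C[x_i,a_i,b_i:1\le i\le n]$, let $\Lambda$ be the exterior algebra on $\theta_1,\dots,\theta_n,\xi_1,\dots,\xi_n$, and put $\Omega=S\otimes\Lambda$. The group $\Sn$ acts by permuting indices. Let $\cI$ be the ideal of $\Omega$ generated by
\[
\sum_i x_i^k\theta_i\xi_i,\qquad \sum_i x_i^ka_i\theta_i,\qquad \sum_i x_i^kb_i\xi_i,\qquad \sum_i x_i^ka_ib_i\qquad(k\ge0).
\]
We grade $\gr\Omega=\bigoplus_{m\ge0}\cI^m/\cI^{m+1}$ as follows. The degrees in the $x_i$, $a_i$, $b_i$, $\xi_i$ are marked by $q$, $a$, $b$, $y$. An element of $\cI^m/\cI^{m+1}$ of degree $r$ in $\Lambda$ has the further weight $c^{n-r+m}d^m$.

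Finally, let $\mathsf B_k$ be the kernel of $\sum_i\partial_{\xi_i}\partial_{\theta_i}$ on the degree $n-k$ part of $\Lambda$, graded by the $\xi$-degree. This operator is the raising operator of an action of $\sltwo$. Hence the graded trace of $\sigma\in\Sn$ on $\mathsf B_k$ is
\[
B_k(\sigma)=\sum_{j=0}^{n-k}y^j(\pi_j\pi_{n-k-j}-\pi_{j-1}\pi_{n-k-j-1}),\qquad\text{where }\det(1+u\sigma)=\sum_j\pi_ju^j .
\]
In particular $B_k(\mathrm{id})=B_k$. Our main results are the next two theorems.

\begin{theorem}\label{main}
For $n>0$, the Hilbert series of $\gr\Omega$ is $Z_n/\big((1-a)(1-b)\big)^n$. The minimal $\Sn$-equivariant graded free resolution of $\gr\Omega$ over $S$ is
\[
0\to F_n\to\dots\to F_0\to\gr\Omega\to0,\qquad F_\ell\cong\bigoplus_{k=\ell}^nS\otimes\mathsf B_k\otimes\mathsf H_{k,\ell},
\]
where $\mathsf H_{k,\ell}$ is a graded vector space with trivial action and Hilbert series $(-1)^\ell\Gamma_{k,\ell}$.
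\end{theorem}

\begin{theorem}\label{main2}
Let $\alpha=\beta=1$, $\gamma=\delta=0$ and $n>0$. There is a bigraded $\Sn$-equivariant module $\mathcal N$ over $\C[x]=\C[x_1,\dots,x_n]$, with Hilbert series $yZ_{n-1}$, and an equivariant exact sequence
\[
0\to F_n\to\dots\to F_0\to\mathcal N\to0,\qquad F_k\cong\C[x]\otimes\mathsf B_k\otimes\mathsf H_k,
\]
where $\mathsf H_k$ has trivial action and Hilbert series $\sum_{i=0}^ky^iq^{i(k+1-i)}$.
\end{theorem}

Taking traces, we get:

\begin{corollary}\label{trace}
The graded traces of $\sigma\in\Sn$ on $\gr\Omega$ and on $\mathcal N$ are respectively
\[
\frac{\sum_{k=0}^nB_k(\sigma)\,\Gamma_k}{\det(1-q\sigma)\det(1-a\sigma)\det(1-b\sigma)}
\qquad\text{and}\qquad
\frac1{\det(1-q\sigma)}\sum_{k=0}^n(-1)^kB_k(\sigma)\sum_{i=0}^ky^iq^{i(k+1-i)} .
\]
\end{corollary}

For $\sigma=\mathrm{id}$ the second formula is \eqref{cjpr}. For example, let $n=3$. The coefficient of $y^2$ in $yZ_2$ is $3+q$, and with $R=\C[x_1,x_2,x_3]$ the corresponding part of the resolution is
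\[
0\to R(-4)\to R(-2)^6\to R^3\oplus R(-1)^8\to R^6 .
\]
The trace of a $3$-cycle on $\mathcal N$ is $y+qy^2+y^3$.

Formula \eqref{cjpr} has been extended in several ways. Josuat-Verg\`es \cite{JV} allowed arbitrary $\alpha$ and $\beta$; his formula is the first trace in Corollary~\ref{trace} for $c=d=0$ and $\sigma=\mathrm{id}$. Corteel, Stanley, Stanton and Williams \cite{CSSW} and Kim and Stanton \cite{KS} gave formulae for all five rates, through Askey--Wilson moments, and \cite{KS} also contains a combinatorial proof of \eqref{cjpr}. An explicit formula for Koornwinder moments appears in \cite{CKK}. These results are identities between generating functions, and we claim no novelty for the numerical formula for $Z_n$ (Proposition~\ref{formula}). To our knowledge the modules, their resolutions and the formulae for $\sigma\ne\mathrm{id}$ are new.

For $a_i=b_i=1$, the nonconstant generators of $\cI$ define the coinvariant ring with one commuting and two anticommuting sets of variables. We refer to \cite{INV,Le} for the conjectures on that ring and to \cite[Section~11]{Er} for recent results. No result on that ring is used here.

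\medskip\noindent{\bf Remark.} Two of our arguments are borrowed. Proposition~\ref{bgg} follows the proof of BGG reciprocity for current algebras \cite{BCM,BBC}, with Al-Salam--Chihara polynomials in the place of Macdonald polynomials; related Weyl modules are studied in \cite{BrCM}. Proposition~\ref{kostant} uses the Casimir argument of Garland and Lepowsky \cite{GL}, and its Euler characteristic is a denominator identity of the kind found in \cite{KW}. We determine the terms of the resolutions, but we have no closed formulae for their differentials.
\medskip

Section~\ref{first} proves Theorem~\ref{main}, by letting a Lie superalgebra act on $\Omega$. Section~\ref{second} deforms this superalgebra and proves Theorem~\ref{main2}. Section~\ref{appl} gives the applications.

\section{A first resolution using the Matrix Ansatz and Weyl modules}\label{first}

\subsection{The Matrix Ansatz and orthogonal polynomials}

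Put $\zeta=z+y/z$. We use two families of polynomials in $\zeta$: the polynomials $\chi_k=\sum_{j=0}^ky^jz^{k-2j}$, and the Al-Salam--Chihara polynomials $Q_p$. The generating functions of $Q_p$ and $\tilde Q_p$ are
\begin{equation}\label{gf}
\sum_{p\ge0}\frac{Q_p\tau^p}{(q)_p}=\frac{(-a\tau,-by\tau)_\infty}{(z\tau,y\tau/z)_\infty},\qquad
\sum_{p\ge0}\frac{\tilde Q_p\tau^p}{(q)_p}=\frac{(-acd\tau,-bcdy\tau)_\infty}{(c\tau,dy\tau)_\infty}.
\end{equation}
Thus $\tilde Q_p=Q_p$ when $c=1/d=z$. Let $Q^0_p$ be $Q_p$ at $a=b=0$, so that $Q^0_{p+1}=\zeta Q^0_p-y(1-q^p)Q^0_{p-1}$. Induction on $k$ gives the classical expansion $\chi_k=\sum_s(-y)^sq^{\binom{s+1}2}\qbin{k-s}sQ^0_{k-2s}$. By \eqref{gf} we have $Q^0_m=\sum\qbin m{p,i,j}(-a)^i(-by)^jQ_p$. Therefore
\begin{equation}\label{conn}
\chi_k=\sum_{p=0}^kg_{k,p}Q_p .
\end{equation}

\begin{prop}\label{formula}
We have $(1-q)^nZ_n=\sum_{k=0}^nB_k\Gamma_k$.
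\end{prop}

\begin{proof}
Write $(1-q)D=1+\bd$ and $(1-q)E=1+\be$. Then \eqref{ansatz} becomes
\begin{equation}\label{ansatz2}
\bd\be-q\be\bd=1-q,\qquad \bra W(\be+a)=c\bra W(1+a\bd),\qquad (\bd+b)\ket V=d(1+b\be)\ket V .
\end{equation}
Put $\be_i=\prod_{r<i}(\be+aq^r)$, $\bd_j=\prod_{r<j}(\bd+bq^r)$ and $w_{i,j}=\bra W\be_i\bd_j\ket V$. For any scalar $u$ we have $(1+u\bd)(\be+uq)=(\be+u)(1+uq\bd)$. By induction, $\bra W\be_{i+1}=c\bra W\be_i(1+aq^i\bd)$. Together with the symmetric statement, this gives
\[
w_{i+1,j}=c\big((1-abq^{i+j})w_{i,j}+aq^iw_{i,j+1}\big),\qquad
w_{i,j+1}=d\big((1-abq^{i+j})w_{i,j}+bq^jw_{i+1,j}\big).
\]
The solution is $w_{i,j}=c^i(-ad)_i\,d^j(-bc)_j\,(ab)_{i+j}/(abcd)_{i+j}$.

Now substitute $\zeta=\be+y\bd$. The rule $\bd\be^i=q^i\be^i\bd+(1-q^i)\be^{i-1}$ gives $Q^0_p=\sum_i\qbin pi\be^i(y\bd)^{p-i}$ by induction. Then \eqref{gf} and the $q$-binomial theorem give $Q_p=\sum_i\qbin piy^{p-i}\be_i\bd_{p-i}$. Hence $\bra WQ_p\ket V=\tilde Q_p(ab)_p/(abcd)_p$, and $\bra W\chi_k\ket V=\Gamma_k$ by \eqref{conn}. Finally $(1-q)(yD+E)=1+y+\zeta$, and the decomposition of $\Lambda$ under $\sltwo$ gives $(1+y+\zeta)^n=\sum_kB_k\chi_k$.
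\end{proof}

\subsection{Weyl modules}

We set $y=1$ until the end of the proof of Theorem~\ref{main}, where this grading is restored. For $\phi\in\C[t]$, define operators on $\Omega$ by
\begin{align*}
f(\phi)&=\sum\phi(x_i)\theta_i\xi_i,&\Theta(\phi)&=\sum\phi(x_i)a_i\theta_i,&\Xi(\phi)&=\sum\phi(x_i)b_i\xi_i,\\
e(\phi)&=\sum\phi(x_i)\partial_{\xi_i}\partial_{\theta_i},&\Theta^*(\phi)&=\sum\phi(x_i)b_i\partial_{\theta_i},&\Xi^*(\phi)&=\sum\phi(x_i)a_i\partial_{\xi_i},
\end{align*}
together with $h(\phi)=\sum\phi(x_i)(1-\theta_i\partial_{\theta_i}-\xi_i\partial_{\xi_i})$ and $C(\phi)=\sum\phi(x_i)a_ib_i$. They commute with $S$ and $\Sn$. We call the eigenvalue of $h(1)$ the \emph{height}; on $\Omega$ it is $n$ minus the degree in $\Lambda$. In the following super-brackets the arguments are multiplied:
\[
[e,f]=h,\quad[e,\Theta]=\Xi^*,\quad[e,\Xi]=-\Theta^*,\quad[\Xi^*,f]=-\Theta,\quad[\Theta^*,f]=\Xi,\quad[\Theta^*,\Theta]=[\Xi^*,\Xi]=C .
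\]
Also $[h,X]=rX$ if $X$ changes the height by $r$. The remaining brackets vanish.

Let $\fa$ be the Lie superalgebra spanned by these operators, graded by the degrees marked by $q,a,b$. Its part of degree zero is $\sltwo$. Let $\fu$ be its part of positive degree. Let $\fn^-$ be spanned by the $f,\Theta,\Xi$, let $\fn^+$ be spanned by the $e,\Theta^*,\Xi^*$, and put $C_j=C(t^j)$.

A \emph{module} is a graded $\fa$-module with finite-dimensional components and degrees bounded below. Its character $\ch$ is a series in $q,a,b,z$, where $z$ marks the height; $\Hilb$ omits $z$. Let $V_k$ be the irreducible $\sltwo$-module with character $\chi_k$, on which $\fu$ acts by zero. We write $[\,\cdot:\chi_k]$ for the multiplicity of $\chi_k$. Inequalities between characters are meant coefficientwise for all these multiplicities.

We need the following theorem of Chari and Pressley \cite{CP} (see also \cite{FL}). Put $\cA_p=\C[z_1,\dots,z_p]^{\mathfrak S_p}$ and $A(T)=\prod_i(T-z_i)=\sum_mA_mT^m$.

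\begin{quote}
The $\sltwo[t]$-module $\Delta_p=\mathrm{Sym}^p(V_1[t])$ is the universal locally $\sltwo$-finite module generated by a vector of weight $p$ killed by all $e(\phi)$.
\end{quote}

The weight spaces of $\Delta_p$ are the rings $\C[z_1,\dots,z_p]^{\mathfrak S_k\times\mathfrak S_{p-k}}$. So $\Delta_p$ is free over $\cA_p$, with graded rank $Q_p^0$. It also follows that $\cA_p$ acts on the vectors $w$ of weight $p$ killed by all $e(\phi)$ in any locally finite module, and that on these vectors
\begin{equation}\label{drinfeld}
A(T)=T^p\exp\Big(-\sum_{k\ge1}\frac{h(t^k)}{kT^k}\Big),\qquad\sum_mf(t^m\phi)A_mw=0 .
\end{equation}

For a module $N$, let $N^{\ge p}$ be the submodule generated by the vectors of height at least $p$. Then $N^{\ge0}=N$. Put $G_p(N)=N^{\ge p}/N^{\ge p+1}$. Its part of height $p$ is
\[
M_p(N)=(N/\fn^-N)_{\text{height }p}.
\]
This space is killed by $\fn^+$ and generates $G_p(N)$ under $\fn^-$. Applying $\Xi^*(1)$ and then $\Theta^*(1)$ to \eqref{drinfeld}, we get
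\begin{equation}\label{rec}
\sum_{m=0}^pC(t^m\phi)A_m=0\quad\text{on }M_p(N),\text{ for all }\phi .
\end{equation}
Hence $R_p(N)=M_p(N)/\sum_\phi C(\phi)M_p(N)$ is the quotient of $M_p(N)$ by $C_0,\dots,C_{p-1}$.

\begin{lem}\label{bound}
There are free $\cA_p$-modules $X_{ij}$, for $i+j\le p$, of total graded rank $Q_p$, with the following property. For every $N$, the module $G_p(N)$ has a natural filtration whose $m$th quotient is naturally a quotient of $\bigoplus_{i+j=m}X_{ij}\otimes_{\cA_p}M_p(N)$. In particular $\ch G_p(N)\le Q_p\Hilb M_p(N)$.
\end{lem}

\begin{proof}
Write $M=M_p(N)$. Let $G^{(m)}$ be spanned by the vectors obtained from $M$ by applying at most $m$ operators $\Theta,\Xi$ and any number of operators $f$. The operator $e(\phi)$ sends a product of $m$ operators $\Theta,\Xi$, applied to $M$, to a sum of such products with $m-2$ factors, because $C$ preserves $M$. So $G^{(m)}$ is stable under $\sltwo[t]$. The quotient $G^{(m)}/G^{(m-1)}$ is generated by the images $Y_{ij}$ of the spaces
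\[
\ext^i\Theta(\C[t])\otimes\ext^j\Xi(\C[t])\otimes M\qquad(i+j=m).
\]
These images have height $p-m$ and are killed by all $e(\phi)$. In particular they vanish for $m>p$.

Alternating polynomials form a free module of rank one over symmetric polynomials. So the displayed space is $\cA_i\otimes\cA_j\otimes M$, shifted by $a^ib^jq^{\binom i2+\binom j2}$. Let $A'(T)$ and $A''(T)$ be the monic polynomials attached to $\cA_i$ and $\cA_j$. The series $T^{p-m}\exp(-\sum h(t^k)/kT^k)$ acts on this space as $A/(A'A'')$. It acts on $Y_{ij}$ as a polynomial, by \eqref{drinfeld}.

The quotient of $\cA_i\otimes\cA_j\otimes\cA_p$ by the coefficients of the negative powers of $T$ in $A/(A'A'')$ is $\cA_i\otimes\cA_j\otimes\cA_{p-m}$. Therefore the $\sltwo[t]$-module generated by $Y_{ij}$ is a quotient of $X_{ij}\otimes_{\cA_p}M$, where $X_{ij}$ is $\cA_i\otimes\cA_j\otimes\Delta_{p-m}$ with the same shift. This is a free $\cA_p$-module of graded rank
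\[
a^ib^jq^{\binom i2+\binom j2}\qbin p{i,j,p-m}Q^0_{p-m}.
\]
These ranks add up to $Q_p$, by \eqref{gf}.
\end{proof}

\begin{definition}
A module $N$ is \emph{good} if $\ch N=\sum_pQ_p\Hilb M_p(N)$ and each $M_p(N)$ is free over $\C[C_0,\dots,C_{p-1}]$.
\end{definition}

Let $P_k=U(\fa)\otimes_{U(\sltwo)}V_k$; these modules are projective. The \emph{Weyl module} $\cW_p=G_p(P_p)$ is the universal locally $\sltwo$-finite $\fa$-module generated by a vector $w$ of height $p$ killed by $\fn^+$. Let $\overline\cW_p$ be its quotient by the relations $C(\phi)w=0$. Let $\cW^0_p$ be the further quotient by the relations $h(t^k)w=0$ for $k\ge1$. There are natural isomorphisms
\begin{equation}\label{rep}
M_p(N)\cong(\cW_p\otimes N)_\fa,\qquad R_p(N)\cong(\overline\cW_p\otimes N)_\fa,\qquad R_p(N)\otimes_{\cA_p}\C\cong(\cW^0_p\otimes N)_\fa ,
\end{equation}
where the subscript denotes coinvariants. Indeed, the graded dual of $(\cW_p\otimes N)_\fa$ is the space of vectors of height $p$ in $N^*$ killed by $\fn^+$. The Weyl reflection of $\sltwo$ exchanges $\fn^+$ and $\fn^-$, so it identifies this space with $M_p(N)^*$. The other two cases are the same.

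\begin{prop}\label{bgg}
The module $G_p(P_k)$ is a direct sum of shifts of $\cW_p$, with graded multiplicity $[Q_p:\chi_k]$. The module $P_k$ is good.
\end{prop}

\begin{proof}
By \eqref{rec}, the top space of $\cW_p$ is a quotient of $\cA_p[C_0,\dots,C_{p-1}]$. So Lemma~\ref{bound} gives $\ch\cW_p\le Q_p/(q,ab)_p$, and likewise $\ch\cW^0_p\le Q_p$. By Nakayama's lemma and \eqref{rep}, $G_p(P_k)$ is a quotient of a sum of shifts of $\cW_p$ indexed by a basis of $(\cW_p^0\otimes P_k)_\fa=(\cW_p^0\otimes V_k)_{\sltwo}$. Hence
\begin{equation}\label{sandwich}
\ch P_k\le\sum_p[Q_p:\chi_k]\frac{Q_p}{(q,ab)_p}.
\end{equation}
By the PBW theorem, $\ch P_k=\chi_k/\mathcal E$, where
\[
\mathcal E=\frac{(q,qz^2,qz^{-2},ab)_\infty}{(-az,-a/z,-bz,-b/z)_\infty}.
\]
The orthogonality of the Al-Salam--Chihara polynomials \cite[Section~14.8]{KLS} says that $[\mathcal EQ_pQ_{p'}:\chi_0]=\delta_{p,p'}(q,ab)_p$. Since $Q_p\equiv\chi_p$ modulo $q,a,b$, the series $\chi_k/\mathcal E$ has an expansion in the $Q_p$. By orthogonality, the coefficient of $Q_p$ is $[Q_p:\chi_k]/(q,ab)_p$.

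So \eqref{sandwich} is an equality, and all the surjections above are isomorphisms. In particular the top space of $\cW_p$ is $\cA_p[C_0,\dots,C_{p-1}]$, and $P_k$ is good.
\end{proof}

\subsection{Homology}

Every module $N$ has the standard projective resolution
\[
K_\ell(N)=U(\fa)\otimes_{U(\sltwo)}(\ext^\ell\fu\otimes N),
\]
where the exterior power is taken in the super sense. Its terms are sums of shifts of the $P_k$, so they are good. For an additive functor $\Phi$, let $L_\ell\Phi(N)$ be the homology of $\Phi(K_\bullet(N))$.

\begin{prop}\label{purity}
The space $L_\ell M_p(V_k)$ is finite-dimensional, and it is zero for $\ell>k-p$. The space $L_\ell R_p(V_k)$ lies in the degrees with $k+\deg_a+\deg_b=p+2\ell$. Moreover
\[
\sum_\ell(-1)^\ell\Hilb L_\ell R_p(V_k)=(ab)_p\,g_{k,p}.
\]
\end{prop}

\begin{proof}
By \eqref{rep}, $L_\ell M_p(V_k)$ is the multiplicity space of $V_k$ in the Lie superalgebra homology $H_\ell(\fu,\cW_p)$. We have $H_0(\fu,\cW_p)=V_p$. Since $P_p$ is free over $U(\fu)$, for $\ell\ge1$ the space $H_\ell(\fu,\cW_p)$ embeds in $H_{\ell-1}(\fu,P_p^{\ge p+1})$. Proposition~\ref{bgg} and induction on $\ell$ give
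\[
\Hilb L_\ell M_p(V_k)\le\sum_{p=p_0<p_1<\dots<p_\ell=k}\ \prod_{i=1}^\ell[Q_{p_i}:\chi_{p_{i-1}}].
\]
This proves the first assertion.

Each monomial of $[Q_{p'}:\chi_p]$ satisfies $\deg_a+\deg_b\equiv p'-p\pmod 2$. For $p'>p$ it follows that $p'-p+\deg_a+\deg_b\ge2$. So $k+\deg_a+\deg_b\ge p+2\ell$ on $L_\ell M_p(V_k)$. The complex $M_p(K_\bullet(V_k))$ is free over $\C[C_0,\dots,C_{p-1}]$. Hence $R_p(K_\bullet(V_k))$ has the same homology as the Koszul complex of $C_0,\dots,C_{p-1}$ on it. Each Koszul generator adds $1$ to $\ell$ and $2$ to $\deg_a+\deg_b$. So the same inequality holds on $L_\ell R_p(V_k)$.

For the reverse inequality, note that $R_p(K_\ell(V_k))=(\overline\cW_p\otimes\ext^\ell\fu\otimes V_k)_{\sltwo}$. The quantity $\text{height}+\deg_a+\deg_b$ is at most $2$ on $\fu$. It is at most $p$ on $\overline\cW_p$, which is generated from $w$ by $\fn^-$ and the $h(\phi)$. So $V_k$ can occur in $\overline\cW_p\otimes\ext^\ell\fu$ only when $k+\deg_a+\deg_b\le p+2\ell$.

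Since the $K_\ell(V_k)$ are good, we have $\chi_k=\sum_pQ_p\sum_\ell(-1)^\ell\Hilb L_\ell M_p(V_k)$. The inner sum is $g_{k,p}$ by \eqref{conn}. Passing to $R_p$ multiplies it by $(ab)_p$.
\end{proof}

Let $\fI$ be spanned by the $f,\Theta,\Xi,C$, and put $\gr N=\bigoplus_m\fI^mN/\fI^{m+1}N$. Its part of height $r$ and index $m$ has the weight $c^{r+m}d^m$. For $N=\Omega$ this agrees with the introduction.

\begin{lem}\label{grlem}
If $N$ is good, then $\gr N$ has a natural filtration, finite in each degree, whose quotients are naturally direct sums of shifts of the spaces $R_p(N)$. The total graded multiplicity of $R_p(N)$ is $\tilde Q_p/(abcd)_p$.
\end{lem}

\begin{proof}
Give degree $1$ to $\fI$, degree $0$ to $h,\Theta^*,\Xi^*$, and degree $-1$ to $e$. This is a grading of $\fa$. So $\gr N$ is a module, and it has the same character as $N$. It is generated under $\fI$ by $N/\fI N$. By \eqref{rec} we get a natural $\cA_p$-linear surjection
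\[
\C[C_0,\dots,C_{p-1}]\otimes R_p(N)\longrightarrow M_p(\gr N).
\]
Lemma~\ref{bound} now gives $\ch N\le\sum_pQ_p\Hilb R_p(N)/(ab)_p$. This is an equality because $N$ is good. So this surjection, and those of Lemma~\ref{bound} for $\gr N$, are isomorphisms.

It remains to read off the weights. The generator $C_j$ has weight $abcdq^j$. The part of $X_{ij}$ of height $p-i-j-2k$ has index $m=i+j+k$, so it has weight $c^{p-k}d^{i+j+k}$. By \eqref{gf}, the total rank of the $X_{ij}$ becomes $\tilde Q_p$.
\end{proof}

\subsection{The proof}

We use the acyclicity lemma of Peskine and Szpiro \cite{PS} in the following form. Let $0\to F_s\to\dots\to F_0$ be a complex of finitely generated free modules over a polynomial ring. If its homology is supported in codimension at least $s$, then it has no homology in positive degrees.

We also use that, for any $p$, the common zeros in $\C^{3n}$ of the polynomials $C_j$ with $j\ge p$ form a set of dimension at most $2n$. To see this, group the indices according to the value of $x_i$. By the Vandermonde determinant, each block with a nonzero value satisfies $\sum a_ib_i=0$. So a block of size $m$ contributes at most $2m$ to the dimension, whether its value is zero or not.

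Let $\mathfrak m$ be the homogeneous maximal ideal of $S$. The complex $K_\bullet(\Omega)$ is $S$-linear and $\Sn$-equivariant. The complexes obtained from it by applying $M_p$ or $\gr$ are free over $S$. Since $\Omega/\mathfrak m\Omega=\bigoplus_{k\le n}V_k\otimes\mathsf B_k$, we have
\begin{equation}\label{fibre}
\Phi(K_\bullet(\Omega))\otimes_S\C=\bigoplus_{k=0}^n\Phi(K_\bullet(V_k))\otimes\mathsf B_k\qquad\text{for }\Phi=M_p\text{ or }\gr .
\end{equation}

\begin{prop}\label{good}
The module $\Omega$ is good, and $L_\ell R_p(\Omega)=0$ for $\ell>0$.
\end{prop}

\begin{proof}
By \eqref{fibre} and Proposition~\ref{purity}, $M_p(K_\bullet(\Omega))$ is homotopy equivalent to a complex of finitely generated free $S$-modules of length at most $n-p$. There are two actions of $C(\phi)$ on $K_\bullet(\Omega)$, one as a central element of $\fa$ and one as an element of $S$. They lift the same endomorphism of $\Omega$, so they are homotopic. Hence \eqref{rec} holds on $L_\bullet M_p(\Omega)$ with $C(\phi)\in S$.

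Modulo $A_0,\dots,A_{p-1}$, this homology is therefore killed by all $C_j$ with $j\ge p$, and has dimension at most $2n$. So the homology itself has dimension at most $2n+p$, that is, codimension at least $n-p$. By the acyclicity lemma, $M_p(K_\bullet(\Omega))$ is a resolution of $M_p(\Omega)$. Taking Euler characteristics gives $\ch\Omega=\sum_pQ_p\Hilb M_p(\Omega)$.

If $M_p(\Omega)\neq0$, it has projective dimension at most $n-p$ and dimension at most $2n+p$. So it is Cohen--Macaulay of dimension $2n+p$. Its quotient $R_p(\Omega)$ has dimension at most $2n$. Therefore $C_0,\dots,C_{p-1}$ is a regular sequence on $M_p(\Omega)$, and $\Omega$ is good.

Finally, $M_p(K_\bullet(\Omega))\to M_p(\Omega)\to0$ is an exact complex of free $\C[C_0,\dots,C_{p-1}]$-modules. It stays exact modulo the $C_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{grlem} to the complex of good modules $K_\bullet(\Omega)\to\Omega\to0$. The quotients of the filtration are exact complexes, by Proposition~\ref{good}. So $\gr K_\bullet(\Omega)$ is a free resolution of $\gr\Omega$, and \eqref{fibre} gives
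\[
\mathrm{Tor}^S_\ell(\gr\Omega,\C)\cong\bigoplus_{k=0}^n\mathsf B_k\otimes L_\ell\gr(V_k).
\]

Now apply Lemma~\ref{grlem} to $K_\bullet(V_k)$. Every monomial of $\tilde Q_p/(abcd)_p$ satisfies $\deg_c+\deg_d-\deg_a-\deg_b=p$. By Proposition~\ref{purity}, the space $L_\ell\gr(V_k)$ lies in the degrees satisfying \eqref{pure}, and the Euler characteristic of $\gr K_\bullet(V_k)$ is $\Gamma_k$. Different values of $\ell$ thus occupy different degrees, so $\Hilb L_\ell\gr(V_k)=(-1)^\ell\Gamma_{k,\ell}$.

It remains to restore $y$. The integer $\deg_\theta-\deg_\xi-\deg_a+\deg_b$ is preserved by $\fa$, so it grades the whole construction. On the part of $\mathsf B_k$ of $\xi$-degree $j$ it equals $n-k-2j$. The height is $\deg_c-\deg_d$, and on $\Omega$ it is $n-\deg_\theta-\deg_\xi$. Hence a generator coming from this part of $\mathsf B_k$ has $\xi$-degree
\[
j+\tfrac12(k-\deg_a+\deg_b-\deg_c+\deg_d).
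\]
The second summand is the exponent of $y$ in the corresponding monomial of $\Gamma_k$. This proves the statement on the resolution. The Hilbert series follows from Proposition~\ref{formula}.
\end{proof}

\section{A second resolution using an affine Lie superalgebra}\label{second}

Formula \eqref{cjpr} corresponds to $a=1$, $b=q$, $c=d=0$. At these values many terms of $\Gamma_k$ cancel. We realise this cancellation by deforming $\fa$.

\subsection{The deformation}

Consider the exterior algebra in two variables $\theta,\xi$, with the operators $f=\theta\xi$, $e=\partial_\xi\partial_\theta$ and $h=[e,f]$. For $\epsilon\in\C$ put
\[
\xi'=\xi+\epsilon\,\theta\xi\partial_\theta,\qquad\partial'=\partial_\theta-\epsilon\,\partial_\xi\xi\partial_\theta,\qquad c'=1-\tfrac\epsilon2(1+\theta\partial_\theta-\xi\partial_\xi).
\]
The spaces $\langle\theta,\partial_\xi\rangle$ and $\langle\xi',\partial'\rangle$ are abelian copies of $V_1$. We give them \emph{charge} $1$ and $-1$. Evaluating on $1,\theta,\xi,\theta\xi$, we find that $\mathrm{ad}\,c'$ is $-\epsilon/2$ times the charge, and that
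\[
[\theta,\xi']=\epsilon f,\qquad[\partial_\xi,\partial']=\epsilon e,\qquad[\theta,\partial']=c'-\tfrac\epsilon2h,\qquad[\partial_\xi,\xi']=c'+\tfrac\epsilon2h .
\]
So these eight operators span a Lie superalgebra $\fg_\epsilon$, which is $\mathfrak{sl}(2|1)$ when $\epsilon\neq0$. Put
\[
\fu_\epsilon=\langle\theta,\partial_\xi\rangle\oplus t\fg_\epsilon[t].
\]
It acts on $\overline\Omega=\C[x]\otimes\Lambda$ by $Xt^k\mapsto\sum_ix_i^kX_i$. Its structure as a graded $\sltwo$-module does not depend on $\epsilon$. The quantity $2\deg_t+\text{charge}$ is a positive grading on it. We have $\fu_0\cong\fu$, and this algebra acts through the specialisation $a_i=1$, $b_i=x_i$.

We now fix a transcendental $\epsilon$. The chain complexes below are finite-dimensional in each degree, and the entries of their differentials lie in $\mathbb Q[\epsilon]$. So their homology is bounded, degree by degree, by the homology at $\epsilon=0$. The Euler characteristic does not change.

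\begin{prop}\label{kostant}
The homology $H_k(\fu_\epsilon,\C)$ is a sum of $k+1$ copies of $V_k$. For $0\le j\le k$, the $j$th copy has charge $k-2j$ and $t$-degree $j(k+1-j)$.
\end{prop}

\begin{proof}
Take $p=0$ in Proposition~\ref{purity}. It shows that $H_\ell(\fu_0,\C)$ is a sum of pieces indexed by the triples with $i+j+s=\ell$. The piece $(i,j,s)$ consists of copies of $V_{i+j+2s}$ of charge $i-j$, and its $t$-degrees are counted by $q^{j+\binom{s+1}2}\qbin\ell{i,j,s}$. The largest of these degrees is
\begin{equation}\label{top}
j+\tbinom{s+1}2+ij+is+js,
\end{equation}
and it occurs once.

The algebra $\fu_\epsilon$ is the nilradical of a parabolic subalgebra of the affine superalgebra $\hat\fg$ of $\mathfrak{sl}(2|1)$. Choose simple roots $\alpha_0,\alpha_1,\alpha_2$ such that $f$, $\partial_\xi$, $\partial't$ have weights $-\alpha_0,-\alpha_1,-\alpha_2$. The invariant form satisfies
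\[
(\alpha_0,\alpha_0)=2,\quad(\alpha_0,\alpha_1)=(\alpha_0,\alpha_2)=-1,\quad(\alpha_1,\alpha_2)=1,\quad(\alpha_1,\alpha_1)=(\alpha_2,\alpha_2)=0 .
\]
Let $\rho$ satisfy $2(\rho,\alpha_r)=(\alpha_r,\alpha_r)$. The Casimir operator of $\hat\fg$ commutes with $\hat\fg$, and acts on a module of highest weight $\lambda$ by $(\lambda+2\rho,\lambda)$; see \cite{Kac}.

Let $\mathfrak p$ be the opposite parabolic subalgebra, so that $\hat\fg=\fu_\epsilon\oplus\mathfrak p$. As in \cite{GL}, the modules $U(\hat\fg)\otimes_{U(\mathfrak p)}\ext^\ell(\hat\fg/\mathfrak p)$ form a resolution of the trivial module. They are filtered by parabolic Verma modules. The generalised $0$-eigenspace of the Casimir operator is again a resolution. It is filtered by those parabolic Verma modules for which $(\lambda+2\rho,\lambda)=0$, and these are free over $U(\fu_\epsilon)$. So every highest weight $\lambda$ of $H_\bullet(\fu_\epsilon,\C)$ satisfies $(\lambda+2\rho,\lambda)=0$.

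For $\lambda=-\sum n_r\alpha_r$ this equation reads $n_0=(n_1-n_0)(n_2-n_0)$. In the piece $(i,j,s)$, the height and the charge give $n_1-n_0=i+s$ and $n_2-n_0=j+s$. The $t$-degree must then be $n_2=(j+s)(i+s+1)$. This exceeds \eqref{top} by $\binom{s+1}2$. So only the copy of top degree in a piece with $s=0$ can survive. It does survive, because no other copy has the same height, charge and degree, and the Euler characteristic is unchanged.
\end{proof}

Comparing Euler characteristics, and restoring $y$ from the charge, we obtain
\begin{equation}\label{collapse}
g_{k,0}\big|_{a=1,\,b=q}=(-1)^k\sum_{j=0}^ky^jq^{j(k+1-j)} .
\end{equation}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Consider the complex $(\ext^\bullet\fu_\epsilon\otimes\overline\Omega)_{\sltwo}$, and let $\mathcal N$ be its homology in degree $0$. Thus $\mathcal N$ is the space of coinvariants of $\sltwo\oplus\fu_\epsilon$ in $\overline\Omega$. As $\fu_\epsilon$ is positively graded, the trivial module has a minimal $\sltwo$-equivariant free resolution, with terms $U(\fu_\epsilon)\otimes H_\ell(\fu_\epsilon,\C)$. Using it in place of the standard resolution gives a homotopy equivalent complex of free $\C[x]$-modules
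\[
F_\ell=\big(H_\ell(\fu_\epsilon,\C)\otimes\overline\Omega\big)_{\sltwo},
\]
which is $\Sn$-equivariant. The same holds at $\epsilon=0$.

At $\epsilon=0$ this complex is finitely generated and has length at most $n$. Indeed, $H_\ell(\fu_0,\C)$ contains $V_k$ only for $k\ge\ell$, and $\Lambda$ contains $V_k$ only for $k\le n$. The central elements $c't^k$, for $k\ge1$, act as the power sums $\sum_ix_i^k$, and they act by zero on homology. So the homology has finite length, and the acyclicity lemma shows that it vanishes in positive degrees. The same vanishing follows for transcendental $\epsilon$.

By Proposition~\ref{kostant}, $F_k\cong\C[x]\otimes\mathsf B_k\otimes\mathsf H_k$. The copy of $V_k$ of charge $k-2j$ shifts the $\xi$-degree by $j$, so $\mathsf H_k$ has the stated Hilbert series.

By \eqref{collapse} and Proposition~\ref{formula}, $\Hilb\mathcal N$ is $\bra W(yD+E)^n\ket V$ for the relations \eqref{ansatz2} with $a=1$, $b=q$, $c=d=0$. These relations say that $\bra WE=0$ and $D\ket V=\ket V$. The vector $\bra{W'}=\bra WD$ then satisfies $\bra{W'}E=\bra{W'}$ and $\langle W'|V\rangle=1$. Hence $\Hilb\mathcal N=y\bra{W'}(yD+E)^{n-1}\ket V$, which is $yZ_{n-1}$ for $\alpha=\beta=1$.
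\end{proof}

\section{Applications}\label{appl}

Exactness of the resolutions gives inequalities of Bonferroni type.

\begin{corollary}
For $0\le K\le n$, the following power series have nonnegative coefficients:
\[
(-1)^K\bigg(\frac1{(1-q)^n}\sum_{k=0}^K(-1)^kB_k\sum_{i=0}^ky^iq^{i(k+1-i)}-yZ_{n-1}\bigg)
\]
for $\alpha=\beta=1$ and $\gamma=\delta=0$, and, for general rates,
\[
\frac{(-1)^K}{(1-a)^n(1-b)^n}\bigg(\frac1{(1-q)^n}\sum_{\ell=0}^K\sum_{k=\ell}^nB_k\Gamma_{k,\ell}-Z_n\bigg).
\]
The corresponding truncations in Corollary~\ref{trace} give graded characters of representations of $\Sn$.
\end{corollary}

\begin{proof}
In each case the series is the Hilbert series, or the character, of the image of $F_{K+1}\to F_K$.
\end{proof}

Next we average Corollary~\ref{trace} over a Young subgroup $\mathfrak S_\mu$. A \emph{Smirnov word} is a word on the positive integers in which adjacent letters are distinct. Let $\mathrm{des}(w)$ be its number of descents. Following Iraci, Nadeau and Vanden Wyngaerd \cite{INV}, let $\mathrm{sminv}(w)$ be the number of pairs $i<j-1$ such that
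\[
w_j<w_i<w_{j-1}\qquad\text{or}\qquad w_j<w_i=w_{j-1}<w_{j-2}.
\]
For a permutation, this counts the occurrences of the pattern 2-31, which is the reverse of 13-2.

\begin{prop}
For any composition $\mu$ of $n>0$, we have
\[
\sum_wy^{\mathrm{des}(w)+1}q^{\mathrm{sminv}(w)}=\sum_{k=0}^n(-1)^k\bigg(\frac1{|\mathfrak S_\mu|}\sum_{\sigma\in\mathfrak S_\mu}\frac{B_k(\sigma)}{\det(1-q\sigma)}\bigg)\sum_{i=0}^ky^iq^{i(k+1-i)},
\]
where $w$ runs over the Smirnov words of content $\mu$. For $\mu=(1^n)$ this is \eqref{cjpr}.
\end{prop}

\begin{proof}
Let $\Psi(\tau)=\sum_p\Psi_p\tau^p$ be the first series in \eqref{gf} at $a=b=1$. The character of the $\mathfrak S_\mu$-invariants of $\overline\Omega$ is $\prod_i\Psi_{\mu_i}$. Let $\mathcal L$ extract the coefficient of $Q_0$ in the basis $(Q_p)$ for $a=1$, $b=q$. By \eqref{conn} and \eqref{collapse}, the right-hand side of the statement is $\mathcal L(\prod_i\Psi_{\mu_i})$. By \eqref{gf} we have $\mathcal L(\Psi(\tau))=1+y\tau$. So the right-hand side is $y$ times the coefficient of $\Psi_1$ in the expansion of $\prod_i\Psi_{\mu_i}$ in the basis $(\Psi_p)$.

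Write $[p]=(1-q^p)/(1-q)$. On the span of the $\Psi_p$ with $p\ge1$, define
\[
\mathsf R\Psi_p=[p+1]\Psi_{p+1},\qquad\mathsf L\Psi_p=y[p-1]\Psi_{p-1},\qquad\mathsf N\Psi_p=p\Psi_p,\qquad\mathsf K\Psi_p=(-\tau,-y\tau)_p\Psi_p .
\]
Put $\mathsf R_\tau=\sum_s\tau^s\mathsf R^s/[s]!$, define $\mathsf L_\tau$ in the same way, and let $\mathsf T=\mathsf R_\tau\mathsf K\mathsf L_\tau$.

A segmented Smirnov word is a sequence of nonempty Smirnov words, called blocks. Let $\Sigma_\mu$ be the sum of $y^{\mathrm{des}}q^{\mathrm{sminv}}\Psi_{\text{number of blocks}}$ over the segmented Smirnov words of content $\mu$, with the statistics of \cite{INV}. Then $\Sigma_{(j)}=\Psi_j$. The recursion of \cite[Theorems~2.3 and~3.1]{INV} says exactly that $\Sigma_{(\mu,j)}$ is the coefficient of $\tau^j$ in $\mathsf T\Sigma_\mu$. So it suffices to show that $\mathsf T$ is multiplication by $\Psi(\tau)$.

Comparing $\Psi(\tau)$ with $\Psi(q\tau)$ gives
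\[
\Psi_1\Psi(\tau)=(1+\tau)(1+y\tau)\sum_p[p]\Psi_p\tau^{p-1}.
\]
Thus $\mathsf T\Psi_1=\Psi(\tau)\Psi_1$, and multiplication by $\Psi_1$ is the operator $\mathsf J=\mathsf R+(1+y)[\mathsf N]+\mathsf L$. The vector $\Psi_1$ is cyclic for $\mathsf J$, so it remains to show that $\mathsf T$ commutes with $\mathsf J$.

We have $[p+s]=[p]+q^p[s]$ and
\[
[p+s][p+s-1]=[p][p-1]+(1+q)q^{p-1}[p][s]+q^{2p}[s][s-1].
\]
These give $\mathsf J\mathsf R_\tau=\mathsf R_\tau\mathsf J'$, where $\mathsf J'=\mathsf R(1+\tau q^{\mathsf N})(1+y\tau q^{\mathsf N})+\mathsf L+\mathsf D$ and $\mathsf D$ is diagonal. Hence $\mathsf J'\mathsf K=\mathsf K\mathsf R+\mathsf L\mathsf K+\mathsf D\mathsf K$. The operators $\mathsf R$ and $\mathsf L$ are adjoint for the diagonal form $\langle\Psi_p,\Psi_p\rangle=y^p/[p]$. So $\mathsf J$, $\mathsf T$ and $\mathsf J\mathsf T=\mathsf R_\tau(\mathsf J'\mathsf K)\mathsf L_\tau$ are all self-adjoint. Therefore $\mathsf J\mathsf T=\mathsf T\mathsf J$.
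\end{proof}

\end{document}
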